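# A short proof of the conditional logarithmic Kazhdan–Lusztig correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a kernel of screening operators in a lattice vertex algebra. Lentner's theorem identifies $\operatorname{Rep}W$ with the representation category of a generalized small quantum group, provided that $\operatorname{Rep}W$ is a finite braided tensor category and that a Frobenius–Perron dimension has the expected value. We give a short proof that uses neither the $\mathfrak{sl}_2$ case nor any structure theory of Nichols algebras. A final section shows that the dimension hypothesis is automatic.

## 1. Introduction

### The theorem

Let $\Lambda$ be a positive-definite even lattice and $\Gamma=\Lambda^*/\Lambda$. For $\lambda\in\Lambda^*$ let $F_\lambda$ be the Fock module, and put $V_\lambda=\bigoplus_{\beta\in\Lambda}F_{\lambda+\beta}$. Thus $V=V_0$ is the lattice vertex operator algebra. Its conformal vector is shifted by some $Q\in\Lambda^*$, so that the lowest conformal weight of $F_\lambda$ is
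$$h(\lambda)=\tfrac12(\lambda,\lambda)+\operatorname{ht}\lambda,\qquad \operatorname{ht}\lambda:=-(Q,\lambda).$$
Fix distinct $\alpha_1,\dots,\alpha_n\in\Lambda^*$ with $h(\alpha_i)=1$ and $(\alpha_i,\alpha_i)=2/p_i$ for integers $p_i\ge2$. They need not be linearly independent, or distinct modulo $\Lambda$. Note that
$$\tfrac12\le \operatorname{ht}\alpha_i<1. \tag{1}$$
The screening operators are the zero modes $d_i=(e^{\alpha_i})_0\colon V\to V_{\alpha_i}$. Their joint kernel $W=\bigcap_i\ker d_i$ is a conformal subalgebra of $V$.

Let $\mathcal C=\operatorname{Rep}V$. Let $\mathfrak B(q)$ be the Nichols algebra of $X=\bigoplus_iV_{\alpha_i}\in\mathcal C$, which has braiding matrix $q_{ij}=e^{\pi\mathrm i(\alpha_i,\alpha_j)}$. We work under the standing assumption of [L, §6]:

**(R)** The category $\mathcal D=\operatorname{Rep}W$ of finite-length generalized $W$-modules contains the $V_\lambda$, and the Huang–Lepowsky–Zhang product [HLZ] makes it a finite rigid braided tensor category.

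Then $A=V$ is a commutative algebra in $\mathcal D$. Let $\mathcal B=\mathcal D_A$ be its category of modules.

**Theorem A** (Lentner [L, Theorem 6.6]). *Assume (R) and $\operatorname{FPdim}A=\dim\mathfrak B(q)$. Then there are equivalences*
$$\mathcal B\simeq \operatorname{Mod}(\mathfrak B(q))(\mathcal C),\qquad \mathcal D\simeq\mathcal Z_{\mathcal C}\big(\operatorname{Mod}(\mathfrak B(q))(\mathcal C)\big)$$
*of tensor categories and of braided tensor categories, respectively.*

### Previous work

The only proof I know is the one in [L], which builds on Creutzig–Lentner–Rupert [CLR]. Creutzig and Lentner [CL] have since applied the same strategy to affine $\mathfrak{sl}_2$. Besides general facts on commutative algebras, that proof has three ingredients.

1. It obtains extensions between local modules from the previously proved correspondence for $\mathfrak{sl}_2$, and transports them through sublattices and simple current extensions.
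2. It applies the reconstruction theorem of Lentner–Mombelli [LM] to the functor "direct sum of composition factors". That this is an exact faithful tensor functor is asserted in [L, Lemma 4.10].
3. It identifies the resulting Hopf algebra using theorems on liftings and on generation in degree one [AKM, An, AG]. These rest on Heckenberger's classification [He].

### What is new

Sections 3–6 prove Theorem A without any of these ingredients, and without any lemma of [L]. The replacements are as follows.

1. Each $d_i$ is a derivation, so a triangular $2\times2$ matrix defines the required extension (§3).
2. The lattice grading gives a projective object $P$ in which the weight $0$ occurs once. So $P$ has a unique normalized graded coproduct, which is automatically coassociative. This produces the fibre functor and a bialgebra $H$ together (§§4–5).
3. The extensions define a map from $H$ to the shuffle algebra. By (1) its image contains $\mathfrak B(q)$, and a dimension count finishes the proof (§6).

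Section 7, which is not needed for Theorem A, proves a stronger statement.

**Theorem B.** *Assumption (R) alone implies $\operatorname{FPdim}A=\dim\mathfrak B(q)$, and hence both equivalences.*

In particular, for the simply-laced Feigin–Tipunin algebras $W_p(\mathfrak g)$, the correspondence follows from (R) for every $p\geq2$. This removes from [L, Theorem 7.3] both the bound $p>h^\vee-1$ and the assumption that character asymptotics compute Frobenius–Perron dimensions. We do not prove (R) itself.

### Sources of ideas

That a grading can exclude liftings, and that a dimension count can replace generation in degree one, is noted in [L, §1.3], the former following [CLR]. The matrix in §3 imitates Atiyah's jet extension [At]. For related deformations by screenings see [AM] and [L, Problem 1.1]. The weight filtrations are modelled on mixed Tate categories. Obtaining a fibre functor from a coproduct on a representing object is a standard device, used for example in [EK].

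## 2. Conventions and quoted results

We write $\odot$ for the product of $\mathcal D$, $\otimes$ for the product $\otimes_A$ of $\mathcal B$, and $\boxtimes$ for the Deligne product. Associators are suppressed. The braiding is $c$ and the double braiding is $c^2$. The multiplication of $A$ is $m$.

An object of $\mathcal B$ is a left $A$-module $(M,l)$, regarded as a bimodule with right action $r=l\,c_{M,A}$. (The other choice of crossing reverses the order of $\otimes$.) Put
$$\delta_M=l\circ(c^2-1)\colon A\odot M\to M.$$
By definition, $M$ is *local* if $\delta_M=0$.

For $M\in\mathcal B$ and $T$ local, the braiding descends to natural isomorphisms $c_{M,T}\colon M\otimes T\to T\otimes M$ satisfying the hexagon identities. There are two standard kinds of objects in the Drinfeld center $\mathcal Z(\mathcal B)$:

- a local module $T$, with half-braiding $c_{-,T}^{-1}$;
- a free module $A\odot Y$, with the half-braiding induced by $c_{Y,-}$.

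The relative center $\mathcal Z_{\mathcal C}(\mathcal B)$ is the centralizer of the objects of the first kind. For a bialgebra $H$ in $\mathcal C$, the relative center of the category $\operatorname{Mod}(H)(\mathcal C)$ of left modules is defined in the same way, using trivial modules $T$ and the braiding of $\mathcal C$.

We use the following general results.

**(F1)** [HKL, CKM, DL] The local $A$-modules form the braided category $\mathcal C$. It is semisimple, with simple objects $V_\lambda$ indexed by $\Gamma$, fusion rules $V_\lambda\otimes V_\mu\cong V_{\lambda+\mu}$, and quadratic form $e^{\pi\mathrm i(\lambda,\lambda)}$. Its double braiding $e^{2\pi\mathrm i(\lambda,\mu)}$ is nondegenerate.

**(F2)** [CSZ, Theorem 7.1; SY1, §5] The modules over a simple commutative algebra $A$ in a finite braided tensor category $\mathcal D$ form a finite tensor category, of Frobenius–Perron dimension $\operatorname{FPdim}\mathcal D/\operatorname{FPdim}A$. This applies here because $V$ is simple.

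**(F3)** If moreover $\mathcal D$ has trivial Müger center, the two constructions above give a braided equivalence $\mathcal D\boxtimes\mathcal C^{\rm rev}\simeq\mathcal Z(\mathcal B)$. This combines $\mathcal Z(\mathcal D)\simeq\mathcal D\boxtimes\mathcal D^{\rm rev}$ [Sh, Theorem 1.1] with $\mathcal Z(\mathcal D_A)\simeq\mathcal Z(\mathcal D)_A^{\rm loc}$ [Sch, Corollary 4.5]; see [SY1, §5]. Also, $\operatorname{FPdim}\mathcal Z(\mathcal B)=(\operatorname{FPdim}\mathcal B)^2$ [EGNO, Theorem 7.16.6].

**(F4)** (Morita theory [EGNO, Theorem 7.10.1].) Let $P$ be an object of a locally finite right $\mathcal C$-module category. Let $\omega$ be the right adjoint of $T\mapsto P\otimes T$, with counit $e_M\colon P\otimes\omega M\to M$. Then $H=\omega P$ is an algebra, and it acts on each $\omega M$ by the map $\rho_M$ adjoint to $e_M(e_P\otimes1)$. If $\omega$ is exact and faithful, it is an equivalence onto $\operatorname{Mod}(H)(\mathcal C)$.

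Finally, we use one of the standard definitions of the Nichols algebra [Ro, HS]. Let $\operatorname{Sh}(X)=\bigoplus_kX^{\otimes k}$ be the bialgebra with the deconcatenation coproduct and the braided shuffle product. Then $\mathfrak B(q)$ is its subalgebra generated by $X$.

## 3. Screenings give non-local extensions

The operator $d_i$ is a zero mode in the square-zero extension $V\oplus V_{\alpha_i}$, and zero modes are derivations. Since $d_i$ kills $W$, it is a morphism in $\mathcal D$. The Leibniz rule for $d=d_i$ reads
$$d\,m=r(d\odot1)+l(1\odot d). \tag{2}$$
Also $d_i\ne0$, since it sends $\alpha_i(-1)\mathbf 1$ to $-(\alpha_i,\alpha_i)e^{\alpha_i}$.

**Lemma 1.** *For each $i$ there are $\lambda_i\in\Lambda^*$ and a non-split extension in $\mathcal B$*
$$0\to V_{\alpha_i+\lambda_i}\to J_i\to V_{\lambda_i}\to0$$
*with the following property. If a morphism $f\colon Y\to A$ in $\mathcal D$ satisfies $\delta_{J_i}(f\odot1)=0$ for all $i$, then its image lies in $W$.*

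*Proof.* Drop the index $i$. Since $\Lambda$ is even and $0<(\alpha,\alpha)\le1$, we have $\alpha\notin\Lambda$. So we can choose $\lambda\in\Lambda^*$ with $\zeta=e^{2\pi\mathrm i(\alpha,\lambda)}\ne1$.

Let $y\colon V_\alpha\odot V_\lambda\to V_\alpha\otimes V_\lambda=V_{\alpha+\lambda}$ be the projection. Let $A$ act on the $W$-module $J=V_{\alpha+\lambda}\oplus V_\lambda$ by
$$\begin{pmatrix}l& y(d\odot1)\\0&l\end{pmatrix}.$$
This action is unital because $d$ kills $W$. It is associative by (2), because $y$ is $A$-balanced and left $A$-linear.

The double braiding is natural and both diagonal blocks are local. So $\delta_J$ has only the off-diagonal entry
$$y(d\odot1)(c^2-1)=y(c^2-1)(d\odot 1)=(\zeta-1)\,y(d\odot1).$$
The map $y$ corresponds to a nonzero intertwining operator $\mathcal Y$ of $V$-modules. The vectors $v$ with $\mathcal Y(v,x)=0$ form a proper submodule of the simple module $V_\alpha$, so they are all zero. Hence $\delta_J(f\odot1)=0$ implies $df=0$, which proves the stated property.

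Taking $f=\mathrm{id}$ shows that $J$ is not local. Hence it does not split. ∎

**Corollary 2.** *The Müger center of $\mathcal D$ is trivial. Moreover, $\mathcal D\simeq\mathcal Z_{\mathcal C}(\mathcal B)$ and $\operatorname{FPdim}\mathcal B=|\Gamma|\operatorname{FPdim}A$.*

*Proof.* Let $Y\in\mathcal D$ be transparent. Then $A\odot Y$ is local and is transparent in $\mathcal C$. By (F1) there is an isomorphism $A\odot Y\cong A^{\oplus k}$. It is the $A$-linear extension of a map $(f_j)\colon Y\to A^{\oplus k}$.

Transparency gives $\delta_M(f_j\odot1)=0$ for all $M$. By Lemma 1, $(f_j)$ factors through a map $f\colon Y\to W^{\oplus k}$, and our isomorphism is $1_A\odot f$. Since $A\odot-$ is exact and faithful, $f$ is an isomorphism. So the Müger center is trivial.

Now (F3) applies. As $\mathcal C$ is nondegenerate, the centralizer of $\mathcal C^{\rm rev}$ in $\mathcal D\boxtimes\mathcal C^{\rm rev}$ is $\mathcal D$. Finally,
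$$(\operatorname{FPdim}\mathcal B)^2=|\Gamma|\operatorname{FPdim}\mathcal D=|\Gamma|\operatorname{FPdim}A\cdot\operatorname{FPdim}\mathcal B.\qquad∎$$

It remains to identify $\mathcal B$ together with the maps $c_{M,T}$.

## 4. A graded projective object

### Gradings

The algebra $V$ is $\Lambda$-graded. So is $W$, because each $d_i$ is homogeneous. The torus $\operatorname{Hom}(\Lambda,\mathbb C^\times)$ acts on every $\Lambda$-graded $W$-module.

Let $M,N\in\mathcal D$ be graded, and let $\mathcal Y$ be the universal intertwining operator into $M\odot N$. For $t$ in the torus, $(u,v)\mapsto\mathcal Y(tu,x)tv$ is an intertwining operator into the $t$-twist of $M\odot N$. The universal property therefore gives an operator $t$ on $M\odot N$ with
$$t\,\mathcal Y(u,x)v=\mathcal Y(tu,x)\,tv.$$
For homogeneous $u,v$, the coefficients of $\mathcal Y(u,x)v$ are joint eigenvectors of these operators, and they span $M\odot N$. Hence $M\odot N$ is graded. The unit, associativity and braiding isomorphisms are characterized by identities between products and iterates of the operators $\mathcal Y$. So they commute with the torus, that is, they have degree zero.

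A *graded object* of $\mathcal B$ is a graded $W$-module with an $A$-action of degree zero. If $M,N$ are graded, so is $M\otimes N$, as it is the cokernel of a map of degree zero. We write $\operatorname{Hom}^0$ for morphisms of degree zero.

For $\lambda\in\Lambda^*$, grade $V_\lambda$ by putting $F_{\lambda+\beta}$ in degree $\beta$. Then $V_\lambda\otimes V_\mu\cong V_{\lambda+\mu}$ as graded objects. The graded objects $V_\lambda$, $\lambda\in\Lambda^*$, are pairwise non-isomorphic. We call $\lambda$ the *weight* of $V_\lambda$.

Tensoring with $V_\beta$, for $\beta\in\Lambda$, only shifts the grading. Objects are finitely generated, so each morphism between graded objects is a finite sum of homogeneous morphisms. Thus
$$\operatorname{Hom}_{\mathcal B}(M,N)=\bigoplus_{\beta\in\Lambda}\operatorname{Hom}^0(M\otimes V_\beta,N). \tag{3}$$

### Mixed objects

Order the group $\Lambda^*$ totally by $\operatorname{ht}$, breaking ties lexicographically. Call a graded object $M$ *mixed* if it has a filtration by graded subobjects
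$$M=M^0\supset M^1\supset\dots\supset M^k=0,\qquad M^{j-1}/M^j\cong V_{\mu_j}^{\oplus n_j},\qquad \mu_1<\dots<\mu_k.$$
Direct sums, graded subobjects, graded quotients and tensor products of mixed objects are mixed, with the induced filtrations. So mixed objects and maps of degree zero form an abelian monoidal category.

The map $d_i\colon V_0\to V_{\alpha_i}$ has degree zero, and $\alpha_i>0$. Hence $J_i$ is mixed. So is $E_i=J_i\otimes V_{-\lambda_i}$, which is a non-split extension
$$0\to V_{\alpha_i}\to E_i\to V_0\to0.$$

**Lemma 3.** *The category of mixed objects has a projective object $P$ with a surjection $\varepsilon\colon P\to V_0$ whose kernel has only positive weights. In $\mathcal B$, the object $P$ is a quotient of the projective cover $P_{\mathcal B}$ of $V_0$.*

*Proof.* Call a mixed object $K$ with a surjection $K\to V_0$ a *cover* if the kernel contains every proper graded subobject. For example, $V_0$ is a cover.

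For a cover, $\operatorname{Hom}^0(K,V_\mu)$ is $\mathbb C$ if $\mu=0$ and is zero otherwise. By (3), the top of $K$ in $\mathcal B$ is $V_0$. So $K$ is a quotient of $P_{\mathcal B}$. Covers therefore have bounded length, and we let $P$ be one of maximal length.

Let $M\to P$ be a surjection of mixed objects. A minimal graded subobject $K\subset M$ mapping onto $P$ is again a cover. By maximality of the length, $K\to P$ is an isomorphism. So every surjection onto $P$ splits, and $P$ is projective.

The top layer of the filtration of $P$ is a semisimple quotient, so it equals $V_0$. All other weights of $P$ are therefore positive. ∎

For mixed $M$, exactness of $\operatorname{Hom}^0(P\otimes V_\lambda,-)$ gives
$$\dim\operatorname{Hom}^0(P\otimes V_\lambda,M)=\text{the multiplicity of the weight }\lambda\text{ in }M. \tag{4}$$

## 5. The bialgebra

Let $\mathcal B'\subset\mathcal B$ be the full subcategory of all subquotients, graded or not, of mixed objects. It contains $\mathcal C$ and is closed under $\oplus$ and $\otimes$. Its simple objects lie in $\mathcal C$.

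The functor $\mathcal C\to\mathcal B'$, $T\mapsto P\otimes T$, has the right adjoint
$$\omega M=\bigoplus_{\lambda\in\Lambda^*/\Lambda}\operatorname{Hom}_{\mathcal B}(P\otimes V_\lambda,M)\otimes_{\mathbb C}V_\lambda .$$
For $T\in\mathcal C$ we have $\omega T=T$ and $e_T=\varepsilon\otimes1$.

For mixed $M$, equation (3) gives
$$\omega M=\bigoplus_{\lambda\in\Lambda^*}\operatorname{Hom}^0(P\otimes V_\lambda,M)\otimes_{\mathbb C}V_\lambda.$$
This grades $\omega M$ so that $e_M$ has degree zero, and hence the adjunction preserves degrees. By (4), $\omega M$ and $M$ have the same weights with the same multiplicities.

**Proposition 4.** *The object $H=\omega P$ is a bialgebra in $\mathcal C$, graded by weights $\lambda\ge0$, with $H_0=V_0$. The functor $\omega\colon\mathcal B'\to\operatorname{Mod}(H)(\mathcal C)$ is a monoidal equivalence. It sends $T\in\mathcal C$ to the trivial module $T$, and it sends $c_{M,T}$ to $c_{\omega M,T}$.*

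*Proof.* **Step 1: $\omega$ is an equivalence.** The functor $\omega$ is left exact and fixes simple objects. So $\operatorname{len}\omega M\le\operatorname{len}M$ on $\mathcal B'$, and equality holds for mixed $M$. If equality holds for $M$, and $N\subset M$, then
$$\operatorname{len}M=\operatorname{len}\omega M\le\operatorname{len}\omega N+\operatorname{len}\omega(M/N)\le\operatorname{len}M.$$
So equality holds for $N$ and $M/N$ too. Thus $\omega$ preserves length on $\mathcal B'$, which makes it exact and faithful. Now apply (F4).

**Step 2: $P$ is a coalgebra.** The kernel of $\varepsilon^{\otimes k}\colon P^{\otimes k}\to V_0$ has only positive weights. By projectivity and (4), composition with $\varepsilon^{\otimes k}$ is a bijection
$$\operatorname{Hom}^0(P,P^{\otimes k})\xrightarrow{\ \sim\ }\operatorname{Hom}^0(P,V_0)=\mathbb C\varepsilon .$$
The case $k=2$ gives a unique $\nabla\colon P\to P\otimes P$ of degree zero with $(\varepsilon\otimes\varepsilon)\nabla=\varepsilon$. The case $k=3$ shows that $\nabla$ is coassociative. The case $k=1$ shows that $\varepsilon$ is a counit.

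**Step 3: $\omega$ is monoidal.** For $T,U\in\mathcal C$ put
$$\nabla_{T,U}=(1\otimes c_{P,T}\otimes1)(\nabla\otimes1\otimes1)\colon\ P\otimes T\otimes U\to(P\otimes T)\otimes(P\otimes U).$$
By Step 2, naturality of $c$ and the hexagon identities, these maps make $T\mapsto P\otimes T$ oplax monoidal. Its right adjoint is therefore lax monoidal. The structure map
$$\varphi_{M,N}\colon\omega M\otimes\omega N\to\omega(M\otimes N)$$
is adjoint to $(e_M\otimes e_N)\nabla_{\omega M,\omega N}$.

For $M,N\in\mathcal C$ this map is the identity. Its source and target are exact in each variable. By the five lemma and induction on length, it is always an isomorphism.

For $T\in\mathcal C$, the maps $\varphi_{M,T}$ and $\varphi_{T,M}$ are adjoint to $e_M\otimes1$ and $(1\otimes e_M)(c_{P,T}\otimes1)$, respectively. Naturality gives
$$c_{M,T}(e_M\otimes1)=(1\otimes e_M)(c_{P,T}\otimes 1)(1\otimes c_{\omega M,T}).$$
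This says $\omega(c_{M,T})\varphi_{M,T}=\varphi_{T,M}\,c_{\omega M,T}$, which is the assertion about $c$.

**Step 4: $H$ is a bialgebra.** By Step 3, $H$ is a coalgebra with coproduct $\Delta=\varphi_{P,P}^{-1}\omega(\nabla)$ and counit $\omega(\varepsilon)$, which we also call $\varepsilon$. In adjoint form, the definition of $\Delta$ reads
$$\nabla e_P=(e_P\otimes e_P)\nabla_{H,H}(1\otimes\Delta). \tag{5}$$
We claim that
$$\rho_{M\otimes N}(1\otimes\varphi_{M,N})=\varphi_{M,N}(\rho_M\otimes\rho_N)(1\otimes c_{H,\omega M}\otimes1)(\Delta\otimes1\otimes1). \tag{6}$$
Take adjoints, using (5) on the left and the definition of $\rho_M,\rho_N$ on the right. By naturality of $c$, both sides become the following composite, where juxtaposition denotes $\otimes$:
$$P\,H\,\omega M\,\omega N\xrightarrow{\nabla\otimes\Delta\otimes1\otimes1}P\,P\,H\,H\,\omega M\,\omega N\longrightarrow(P\,H\,\omega M)(P\,H\,\omega N)\longrightarrow M\,N.$$
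The middle map is $c_{H,\omega M}$ on the second $H$, followed by $c_{P,H\otimes\omega M}$ on the second $P$. The last map is $e_M(e_P\otimes1)\otimes e_N(e_P\otimes1)$. This proves (6).

Since $\omega(\nabla)$ is $H$-linear, (6) with $M=N=P$ shows that $\Delta$ is multiplicative. All structure maps have degree zero, $H$ has only weights $\ge0$, and $H_0=V_0$. So the bialgebra axioms involving the unit and counit hold as well, and $H$ acts trivially on each $V_\lambda$.

Finally, (6) says that $\varphi_{M,N}$ is $H$-linear. So the equivalence of Step 1 is monoidal. ∎

## 6. Proof of Theorem A

Direct sums of the graded objects $V_\lambda$, with maps of degree zero, form a pointed braided category with group $\Lambda^*$ and quadratic form $e^{\pi\mathrm i(\lambda,\lambda)}$. Such a category is determined by its quadratic form [JS]. So it is the category of $\Lambda^*$-graded vector spaces with trivial associator and braiding $e^{\pi\mathrm i(\lambda,\mu)}$. We may therefore treat $H$ and $X=\bigoplus_i\mathbb Cx_i$ as graded vector spaces, with $x_i$ of weight $\alpha_i$.

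**Lemma 5.** *There is a weight-preserving bialgebra map $\Pi\colon H\to\operatorname{Sh}(X)$ whose image contains $\mathfrak B(q)$ and whose kernel annihilates each $\omega E_i$.*

*Proof.* The module $\omega E_i$ has a basis $v,w$ of weights $0,\alpha_i$. For weight reasons, $a\in H$ acts by
$$av=\varepsilon(a)v+\pi_i(a)w,\qquad aw=\varepsilon(a)w,$$
where $\pi_i$ is a linear form supported on $H_{\alpha_i}$. It is nonzero because $E_i$ does not split.

Put $\pi=\sum_i\pi_i(\cdot)\,x_i\colon H\to X$. The $\alpha_i$ are distinct, so there are $a_i\in H_{\alpha_i}$ with $\pi(a_i)=x_i$. Associativity of the actions gives
$$\pi(ab)=\pi(a)\varepsilon(b)+\varepsilon(a)\pi(b). \tag{7}$$

Let $\Delta^{(k)}\colon H\to H^{\otimes k}$ be the iterated coproduct, with $\Delta^{(0)}=\varepsilon$ and $\Delta^{(1)}=\mathrm{id}$. Define
$$\Pi=\sum_{k\ge0}\pi^{\otimes k}\Delta^{(k)}.$$
Each term preserves weights. The sum is finite, because words of length $k$ have height at least $k/2$. By coassociativity, $\Pi$ is a coalgebra map, and $\Pi(1)=1$.

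A coalgebra map to $\operatorname{Sh}(X)$ is determined by its component in $X$, by the same formula. The two coalgebra maps $H\otimes H\to\operatorname{Sh}(X)$ given by $\Pi(ab)$ and $\Pi(a)\Pi(b)$ have the same component in $X$, by (7). So $\Pi$ is multiplicative.

By (1), a word of length at least $2$ has height at least $1$, whereas $\operatorname{ht}\alpha_i<1$. Hence $\Pi(a_i)=x_i$, and the image of $\Pi$ contains $\mathfrak B(q)$. The last assertion holds because $\varepsilon$ and $\pi$ are components of $\Pi$. ∎

By definition, $\operatorname{FPdim}\mathcal B$ is the sum, over simple objects $S$, of $\operatorname{FPdim}S$ times the dimension of the projective cover of $S$. The projective cover of $V_\lambda$ is $P_{\mathcal B}\otimes V_\lambda$. So Corollary 2, Lemma 3 and Lemma 5 give
$$\operatorname{FPdim}A=\frac{\operatorname{FPdim}\mathcal B}{|\Gamma|}\ \ge\ \operatorname{FPdim}P_{\mathcal B}\ \ge\ \operatorname{FPdim}P=\dim H\ \ge\ \dim\mathfrak B(q). \tag{8}$$
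By hypothesis the two ends agree, so all three inequalities are equalities.

The first equality says that every simple object of $\mathcal B$ is some $V_\lambda$. The second says that $P=P_{\mathcal B}$. So every object of $\mathcal B$ is a quotient of a sum of objects $P\otimes V_\lambda$, and $\mathcal B'=\mathcal B$. The third says that $\Pi$ is an isomorphism $H\cong\mathfrak B(q)$.

Proposition 4 now gives the tensor equivalence $\mathcal B\simeq\operatorname{Mod}(\mathfrak B(q))(\mathcal C)$. It preserves $\mathcal C$ and the maps $c_{M,T}$, so it induces a braided equivalence of relative centers. Corollary 2 then gives
$$\mathcal D\simeq\mathcal Z_{\mathcal C}(\mathcal B)\simeq\mathcal Z_{\mathcal C}\big(\operatorname{Mod}(\mathfrak B(q))(\mathcal C)\big).\qquad∎$$

## 7. The dimension hypothesis is automatic

We now assume only (R). The dimension hypothesis was used only to obtain equality in (8). So Theorem B follows once we show directly that $\mathcal B'=\mathcal B$ and $H\cong\mathfrak B(q)$.

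The next lemma uses the idea behind the Galois correspondence between subalgebras and tensor subcategories; see [DMNO, Theorem 4.10] and, in the non-semisimple case, [SY2]. It needs two more standard facts about finite tensor categories.

- Passing to the dual with respect to an indecomposable exact module category preserves $\operatorname{FPdim}$ [EO, §3].
- A fully faithful tensor functor $\mathcal E\to\mathcal E'$ forces $\operatorname{FPdim}\mathcal E\le\operatorname{FPdim}\mathcal E'$, with equality only for an equivalence [EGNO, Proposition 6.3.3].

**Lemma 6.** *A tensor subcategory $\mathcal S\subset\mathcal B$ containing $\mathcal C$ and all $J_i$ equals $\mathcal B$.*

*Proof.* Let $\mathcal Z'$ be the category of objects of $\mathcal B$ equipped with a half-braiding against the objects of $\mathcal S$. It is dual to $\mathcal B\boxtimes\mathcal S^{\otimes\text{-op}}$ with respect to the indecomposable exact module category $\mathcal B$. So $\operatorname{FPdim}\mathcal Z'=\operatorname{FPdim}\mathcal B\cdot\operatorname{FPdim}\mathcal S$.

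It suffices to show that the faithful restriction functor $\mathcal Z(\mathcal B)\to\mathcal Z'$ is full, since then $\operatorname{FPdim}\mathcal B\le\operatorname{FPdim}\mathcal S$. By rigidity and (F3), it is enough to consider a nonzero morphism
$$g\colon Z=(A\odot Y)\otimes V_\lambda\to A\quad\text{in }\mathcal Z'.$$
The half-braiding of $Z$ with $V_\mu$ is $e^{-2\pi\mathrm i(\lambda,\mu)}c_{Z,V_\mu}$, and $c_{-,V_\mu}$ is natural on $\mathcal B$. So $e^{2\pi\mathrm i(\lambda,\mu)}=1$ for all $\mu$, and we may take $\lambda=0$.

Then $g$ is the $A$-linear extension of some $f\colon Y\to A$. Its compatibility with the half-braiding against $M\in\mathcal S$ reads
$$l(f\odot1)=r(1\odot f)\,c_{Y,M},$$
that is, $\delta_M(f\odot1)=0$. By Lemma 1, $f$ factors through $W$. So $g$ is induced from a morphism of $\mathcal D$, and is a morphism in $\mathcal Z(\mathcal B)$. ∎

*Proof of Theorem B.* The image $\Pi(H)$ is a finite-dimensional connected graded bialgebra, hence a Hopf algebra. So the $H$-modules annihilated by $\ker\Pi$ form a tensor subcategory of $\mathcal B$ contained in $\mathcal B'$. It contains $\mathcal C$ and the $E_i$, hence also the $J_i$. By Lemma 6 it equals $\mathcal B$.

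Thus $\mathcal B'=\mathcal B$. Moreover $\ker\Pi$ annihilates the regular module, so it is zero. We regard $H$ as a subalgebra of $\operatorname{Sh}(X)$ containing $X$. It remains to show that $X$ generates $H$.

Suppose it does not, and let $H^+$ be the augmentation ideal, which is nilpotent. Then $H^+/(X+(H^+)^2)$ is nonzero in some weight $\beta$. This weight is a sum of at least two of the $\alpha_i$, so (1) gives
$$h(\beta)=\tfrac12(\beta,\beta)+\operatorname{ht}\beta>1. \tag{9}$$
We obtain a graded surjection of $H$-modules $H^+\to V_\beta$. Under $\omega$ it comes from a graded surjection $\ker(P\to V_0)\to V_\beta$. Dividing $P$ by the kernel of this surjection gives a graded extension
$$0\to V_\beta\to E\to A\to0.$$
It does not split, because $P$ has simple top. Since $\mathcal C$ is semisimple, $E$ is not local.

We now extract a derivation from $E$. Because $V_\beta$ and $A$ are local, $\delta_E$ factors through a nonzero map $\bar\delta\colon A\odot A\to V_\beta$ of degree zero. Because $A$ is commutative, both
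$$l=r\,c_{E,A}^{-1}\qquad\text{and}\qquad l+\delta_E=r\,c_{A,E}$$
are left actions on $E$ that commute with $r$.

Commutation with $r$ shows that $\bar\delta$ is right $A$-linear. So $\bar\delta=r(d\odot1)$ for a nonzero $W$-module map $d\colon A\to V_\beta$ of degree zero. Associativity of the two actions gives
$$\bar\delta(m\odot1)=\bar\delta(1\odot m)+l(1\odot\bar\delta).$$
Inserting the unit in the last factor shows that $d$ satisfies the Leibniz rule (2).

Let $u=\beta(-1)\mathbf 1\in F_0$. The map $d$ commutes with $L_0$, so $du\in F_\beta$ has conformal weight $1$. By (9), $du=0$. The Leibniz rule then shows that $d$ commutes with $u_0=\beta(0)$. But $d$ maps $F_\mu$ into $F_{\mu+\beta}$, and the eigenvalues of $\beta(0)$ on these two spaces differ by $(\beta,\beta)\ne0$. So $d=0$, a contradiction.

Hence $H=\mathfrak B(q)$. Since also $\mathcal B=\mathcal B'\simeq\operatorname{Mod}(H)(\mathcal C)$, equality holds throughout (8). ∎

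**Remark.** Nothing was lost by taking the $\alpha_i$ distinct. Listing a screening twice leaves $W$ unchanged and strictly enlarges $\mathfrak B(q)$. By Theorem B, the dimension hypothesis of Theorem A would then fail.
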